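\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathsf E}
\newcommand{\HH}{\mathsf H}
\newcommand{\A}{\mathfrak A}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\tr}{tr}

\title{The index of nonlocal elliptic problems with infinite orbits of conjugation points}
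\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elliptic equations of order $2m$ in a domain $G\subset\R^n$, $n\ge3$, with nonlocal conditions of Bitsadze--Samarskii type. The argument transformations may move the manifold $\K$ of conjugation points by an arbitrary diffeomorphism $h$, so the usual assumption of finite orbits is dropped. The model problems define an operator cocycle over the cosphere bundle $S^*\K$. If the nonperiodic points of $h$ are dense, the problem is Fredholm if and only if this cocycle is hyperbolic. Its unstable bundle then has finite rank, and the terms that move $\K$ change the index by a characteristic number of this bundle on the mapping torus. For the second-order Bitsadze--Samarskii problem, the criterion becomes an explicit inequality for averages over the invariant measures of $h$. With several nonlocal terms, every integer occurs as the index, already for the Laplacian in a three-dimensional ball.
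\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\protect\numberline{}Introduction}

In Carleman's problem~\cite{Carleman}, the boundary values of a solution at different points are linked by an involution of the boundary. Bitsadze and Samarskii~\cite{BS}, motivated by plasma theory, let the transformation carry a part of the boundary into the domain. They solved such a problem in a rectangle and left the general case open. Conditions of this kind also describe diffusions that jump from the boundary, and they arise from differential-difference equations~\cite{SkBook}.

Here is a typical problem. Let the boundary of a domain $G\subset\R^n$ be divided into two parts $\Upsilon_1,\Upsilon_2$ by a closed $(n-2)$-dimensional manifold $\K$, whose points are called conjugation points. One looks for a function $u$ such that
\begin{equation}\label{eq01}
\Delta u=f_0\ \text{ in }G,\qquad
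u(x)-a_i(x)u(\omega_i(x))=g_i(x)\ \text{ on }\Upsilon_i,\quad i=1,2,
\end{equation}
where $\omega_i(\Upsilon_i)\subset G$. Nonlocal terms whose supports avoid $\K$ do not affect the index~\cite{SkJMAA}. The hard case is $\omega_i(\K)=\K$. For equations of order $2m$ and transformations linear near $\K$, its Fredholm theory in weighted spaces is due to Skubachevskii~\cite{Sk86,Sk90,Sk91}; see also~\cite{GS}. Gurevich~\cite{Gur}, whose paper is the starting point of this one, admitted nonlinear transformations and showed that linearizing them near $\K$ preserves the index.

This theory requires every conjugation point to have a \emph{finite orbit}. The requirement descends from Carleman's condition $\omega\circ\omega=\mathrm{id}$. In the plane it costs nothing, since $\K$ is finite. For $n\ge3$, an arbitrarily small perturbation destroys it: it is enough to turn a circular edge through an irrational multiple of $\pi$. A point of $\K$ is then coupled with infinitely many others, and there is no finite system of model problems.

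The results available for infinite orbits concern other situations. Gushchin and Mikhailov~\cite{GM} allow very general nonlocal perturbations of the second-order Dirichlet problem, but their sufficient conditions restrict the size of the perturbation. Antonevich~\cite{Ant} found Fredholm criteria for nonperiodic maps of the boundary onto itself. Savin and Sternin~\cite{SS} computed the index of operators with a diffeomorphism on a closed manifold. In the recent work on boundaries that are not invariant under a group action~\cite{BNSS,ESS}, the images of the boundary coincide or are disjoint, so conjugation points do not occur.

\smallskip

In this paper, each transformation either fixes $\K$ pointwise or acts on it by a given diffeomorphism $h$, which is arbitrary. The order of the equation, the number of nonlocal terms, and their size are arbitrary too. Let $\mathbf L$ be the operator of the problem, and let $\mathbf L_0$ be obtained by deleting the terms that move $\K$. We assume that $\mathbf L_0$ satisfies the standard solvability conditions; for instance, it may be a local problem. Solving the model problem for $\mathbf L_0$ and substituting the solution in the deleted terms gives an operator $C(p)$, $p\in S^*\K$, on functions on a half-line. These operators form a cocycle over the map of $S^*\K$ induced by $h^{-1}$. We prove three results.

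\emph{Solvability} (Theorem~\ref{thFred}). If $C$ is hyperbolic, then $\mathbf L$ is Fredholm. The converse holds when the nonperiodic points of $h$ are dense. This is the case for a generic $h$, and for every real-analytic $h$ of infinite order on a connected $\K$.

\emph{Index} (Theorem~\ref{thInd}). Although the operators $C(p)$ are in general not compact, the unstable bundle of a hyperbolic $C$ always has finite rank. It defines a vector bundle $\mathcal E^u$ on the mapping torus $\Sigma$ of the map of $S^*\K$, and
\begin{equation}\label{eq02}
\ind\mathbf L=\ind\mathbf L_0+\int_\Sigma\ch(\mathcal E^u)\,\Td(T\K\otimes\C).
\end{equation}

\emph{Second-order equations} (Theorem~\ref{thSecond}). For problem~\eqref{eq01} with $a_2=0$, as posed by Bitsadze and Samarskii, the criterion reads $\max_\mu\int\log M_{11}\,d\mu<0$. Here $\mu$ runs over the $h$-invariant probability measures and $M_{11}$ is an elementary function of the data. The diffusion case $a_1,a_2\ge0$ is settled as well.

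\smallskip

Several tools come from elsewhere. The link between weighted shifts, crossed products, and hyperbolicity is developed in~\cite{Ant,AL,CL}. The algebra of~\S\ref{secAlg} is the closure of the smoothing part of the calculus of Mazzeo and Melrose~\cite{MM}. Its relation to pseudodifferential operators on $\K$ was described by Debord and Skandalis~\cite{DS}. Localization by slowly varying functions is a device of coarse geometry; cf.~\cite{ST}. Lemma~\ref{lTwo} is a form of the theorem of~\cite{SS}. The new steps are to represent the nonlocal problem as a weighted shift over this algebra, to prove that its unstable part has finite rank, and to transfer that part to $\K$.

We keep the usual assumption that the supports of the nonlocal terms meet the boundary nontangentially. Problems in which $\K$ is moved by several different diffeomorphisms are not treated.

\smallskip

The problem and the cocycle are defined in~\S\ref{secStat}. In~\S\ref{secAlg} we describe an algebra of operators near $\K$, and in~\S\ref{secRed} we reduce the problem to a weighted shift over it. The Fredholm criterion is proved in~\S\ref{secFred} and the index formula in~\S\ref{secInd}. Second-order equations are the subject of~\S\ref{secSecond}. An example with arbitrary index is given in~\S\ref{secEx}.

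\section{Statement of the problem and the model cocycle}\label{secStat}

{\bf 1.} Let $G\subset\R^n$, $n\ge3$, be a bounded domain. Its boundary is a finite union of compact smooth hypersurfaces with boundary $\bar\Upsilon_i$, whose interiors $\Upsilon_i$ are disjoint. Put $\Upsilon=\bigcup_i\Upsilon_i$. The set $\K=\partial G\setminus\Upsilon=\bigcup_i\partial\Upsilon_i$ is a closed manifold of dimension $d=n-2$, possibly disconnected.

We assume that a neighborhood of $\K$ is identified by a diffeomorphism with $\{(y,z):y\in\R^2,\ |y|<2,\ z\in\K\}$ so that $G$ is given by $y\in\Theta$. Here $\Theta$ is an open plane angle of opening less than $2\pi$, which may depend on the component of $\K$. Write $r=|y|$. Fix a Riemannian metric on $\K$ and a smooth positive function $\rho$ on $\bar G\setminus\K$ equal to $r$ for $r<1$.

Consider the problem
\begin{gather}
P(x,D)u=f_0\quad(x\in G),\label{eqP}\\
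\sum_{s=0}^{S_i}(B_{i\mu s}(x,D)u)(\omega_{is}(x))=g_{i\mu}(x)\quad(x\in\Upsilon_i,\ \mu=1,\dots,m).\label{eqB}
\end{gather}
The differential operators $P$ and $B_{i\mu s}$ have smooth complex coefficients and orders $2m$ and at most $m_{i\mu}$, respectively, and $\omega_{i0}(x)=x$.

\begin{condition}\label{c1}
$P$ is properly elliptic on $\bar G$, and the operators $\{B_{i\mu0}\}_\mu$, of orders $m_{i\mu}$, satisfy the Lopatinskii condition on $\bar\Upsilon_i$.
\end{condition}

\begin{condition}\label{c2}
There is a diffeomorphism $h$ of $\K$ such that, for $s\ge1$:

(a) $\omega_{is}:\bar\Upsilon_i\to\bar G$ is a smooth embedding and $\omega_{is}(\Upsilon_i)\subset G$;

(b) on $\partial\Upsilon_i$, the map $\omega_{is}$ coincides either with the identity or with $h$;

(c) at each point of $\partial\Upsilon_i$, the $y$-component of $\partial_r\omega_{is}$ belongs to $\Theta$.
\end{condition}

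According to~(b), we call a term of~\eqref{eqB} \emph{fixed} or \emph{moving}. If both descriptions apply, either may be chosen. The terms with $s=0$ are fixed. Condition~\ref{c2} implies
\begin{equation}\label{eqNontang}
\rho(\omega_{is}(x))\asymp\rho(x),\qquad\dist(\omega_{is}(x),\partial G)\ge c\rho(x)\qquad(s\ge1).
\end{equation}

\medskip

{\bf 2.} For $b\in\R$, let $H_b^l(G)$ be the completion of $C_0^\infty(\bar G\setminus\K)$ in the norm
$$
\|u\|^2=\sum_{|\gamma|\le l}\int_G\rho^{2(b-l+|\gamma|)}|D^\gamma u|^2\,dx,
$$
and let $H_b^{l-1/2}(\Upsilon_i)$ be its space of traces. Fix $b$ and an integer $l\ge0$ with $l+2m>m_{i\mu}$, and put
$$
\beta=l+2m-1-b,\qquad X=\prod_{i,\mu}H_b^{l+2m-m_{i\mu}-1/2}(\Upsilon_i).
$$
Thus $r^\beta$ is the borderline behavior at $\K$ for functions in $H_b^{l+2m}(G)$. By~\eqref{eqNontang}, the problem defines a bounded operator
$$
\mathbf L=\mathbf L_0+\{0,\mathbf B\}:H_b^{l+2m}(G)\to H_b^l(G)\times X.
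$$
Here $\mathbf B$ collects the moving terms, and $\mathbf L_0$ consists of $P$ and the fixed terms.

\medskip

{\bf 3.} For $z\in\K$, let $\Omega_z=\Theta\times T_z\K$, with points $(y,w)$. To form the model of a term at $z$, keep the part of order $m_{i\mu}$ of its differential operator, freeze the coefficients at $z$, and replace the transformation by its differential at the point sent to $z$. These differentials need not be conformal and may mix $y$ with $w$. The principal part of $P$ and the fixed terms give an operator $\mathcal L_{0,z}$ in $\Omega_z$. The moving terms give an operator $\mathcal B_z$, which takes functions on $\Omega_z$ to functions on the two faces of $\Omega_{h^{-1}(z)}$.

For $p=(z,\xi)\in T^*\K\setminus0$, put
$$
\tau(p)=(z',\xi'),\qquad z'=h^{-1}(z),\quad\xi'=dh(z')^{T}\xi,
$$
and let $J=|\det dh|$. On functions $u(y)e^{i\xi w}$, the operator $\mathcal L_{0,z}$ induces an operator $\mathcal L_0(p)$ in $\Theta$. It acts from $E_b^{l+2m}(\Theta)$ to the product of $E_b^l(\Theta)$ and the corresponding trace spaces, where
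$$
\|u\|^2_{E_b^l(\Theta)}=\sum_{|\gamma|+j\le l}\int_\Theta r^{2(b-l+|\gamma|)}(r|\xi|)^{2j}|D^\gamma u|^2\,dy.
$$

\begin{condition}\label{c3}
The operator $\mathbf L_0$ is Fredholm. All the operators $\mathcal L_0(z,\xi)$ are isomorphisms, and for each $z$ their inverses are bounded uniformly in $\xi$.
\end{condition}

This condition does not involve $h$. If $\mathbf L_0$ is a local problem, it amounts to the invertibility of $\mathcal L_0(p)$, which is the classical condition of Maz'ya and Plamenevskii~\cite{MP,NP}. For fixed nonlocal terms, see~\cite{Gur,GS}. \emph{Conditions~\ref{c1}--\ref{c3} are assumed throughout.}

\medskip

{\bf 4.} Let $\E=L_2(\R_+,dr/r;\C^{2m})$; the components correspond to the $m$ conditions on each side of $\Theta$. Fix an integer $k$ with $2k\ge l+2m+n$, and let $\E_\xi\subset\E$ be the space with the norm
$$
\|f\|^2_{\E_\xi}=\sum_{i+j\le2k}\|(r|\xi|)^i(r\partial_r)^jf\|^2_{\E}.
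$$
Denote by $\iota$ the operator that multiplies the component belonging to a condition of order $m_{i\mu}$ by $r^{\beta-m_{i\mu}}$ (on $\Upsilon$, by $\rho^{\beta-m_{i\mu}}$).

Given $f\in\E_\xi$, solve $\mathcal L_0(p)u=\{0,\iota f\}$ and define $C(p)f$ by
\begin{equation}\label{eqC}
-\mathcal B_z\big(u(y)e^{i\xi w}\big)=J(z')^{1/2}\,\big(\iota C(p)f\big)(r)\,e^{i\xi'w'}.
\end{equation}
The left-hand side involves $u$ only on rays inside $\Theta$. By interior estimates, $C(p):\E_\xi\to\E_{\xi'}$ is therefore bounded. With $\delta_\lambda f(r)=f(\lambda r)$, we have
\begin{equation}\label{eqHom}
C(z,\lambda\xi)=\delta_\lambda C(z,\xi)\delta_\lambda^{-1}\qquad(\lambda>0).
\end{equation}
We call $C$ the \emph{model cocycle} and write $C_N(p)=C(\tau^{N-1}p)\cdots C(\tau p)C(p)$.

\begin{definition}
The cocycle is \emph{hyperbolic} if there are uniformly bounded projections $\pi(p)$ in $\E_\xi$ and constants $c>0$, $0<q<1$ with the following properties. First, $C(p)\pi(p)=\pi(\tau p)C(p)$, and $C(p)$ maps $\ran\pi(p)$ onto $\ran\pi(\tau p)$. Second, for all $p$ and $N\ge1$,
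\begin{align*}
\|C_N(p)f\|&\le cq^N\|f\|&&(f\in\ker\pi(p)),\\
\|f\|&\le cq^N\|C_N(p)f\|&&(f\in\ran\pi(p)).
\end{align*}
\end{definition}

The projections are unique. Indeed, $\ker\pi(p)$ consists of the vectors with a bounded forward orbit, and $\ran\pi(p)$ of those that admit a bounded backward orbit. We call $\ran\pi(p)$ the \emph{unstable space}.

\section{An algebra of operators near the set $\K$}\label{secAlg}

We write $A\equiv A'$ if $A-A'$ is compact, and $\|A\|_\ess$ for the norm modulo compact operators.

\medskip

{\bf 1.} Let $\M=(0,1)\times\K$ and $\HH=L_2(\M,dr\,dz/r;\C^{2m})$. Kernels of integral operators are normalized as follows:
$$
Ag(x)=\int_\M(rr_1)^{-d/2}K(x,x_1)g(x_1)\,\frac{dr_1\,dz_1}{r_1},\qquad x=(r,z),\ x_1=(r_1,z_1).
$$
Call $x$ and $x_1$ \emph{$R$-close} if $R^{-1}\le r_1/r\le R$ and $\dist(z,z_1)\le Rr$. A kernel has \emph{finite range} if, for some $R$, it vanishes on all pairs that are not $R$-close. A bounded kernel of finite range defines a bounded operator, by the Schur test.

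Suppose that $(r_j,z_j)\to(0,z)$. Identify a neighborhood of $z$ with a domain in $T_z\K$ by a chart whose differential at $z$ is the identity, and put
$$
c_j(r,w)=(r_jr,\ z_j+r_jw),\qquad(r,w)\in S_z=\R_+\times T_z\K.
$$
A bounded continuous kernel is \emph{regular} if, for every such sequence, $K(c_j\,\cdot,c_j\,\cdot)$ converges locally uniformly to a limit $K_z$ that depends only on $z$. The choice of the chart is immaterial. Replacing $(r_j,z_j)$ by $c_j(r,w)$ shows that
$$
K_z\big((r,w),(r_1,w_1)\big)=\kappa_z\big(r_1/r,\,(w_1-w)/r\big),
$$
and a diagonal argument shows that $\kappa_z$ is continuous in $z$.

Operators with regular kernels of finite range form a $*$-algebra $\A_0$. Its norm closure $\A$ contains all compact operators. For $A\in\A_0$, let $A_z$ be the operator on $L_2(S_z,dr\,dw/r)$ with kernel $K_z$. By dominated convergence, $A\mapsto A_z$ is a $*$-homomorphism. The Fourier transform in $w$ turns $A_z$ into the family of operators
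\begin{equation}\label{eqSymb}
\begin{gathered}
a(z,\xi)f(r)=\int_0^\infty e_z(r_1/r,\,r\xi)f(r_1)\frac{dr_1}{r_1},\\
e_z(\lambda,\eta)=\lambda^{-d/2}\int\kappa_z(\lambda,w)e^{i\eta w}\,dw,
\end{gathered}
\end{equation}
acting on $\E$. We call $a$ the \emph{symbol} of $A$. The function $e_z$ is continuous, has compact support in $\lambda$, and tends to zero as $\eta\to\infty$. Hence $a$ is norm continuous on $T^*\K\setminus0$. It is homogeneous in the sense of~\eqref{eqHom}.

\medskip

{\bf 2.} Choose real functions $\chi\in C_0^\infty(1,2)$ and $\zeta\in C_0^\infty(\R^n)$ of unit $L_2$-norm. For $\nu\ge1$ and $(r,x)\in\R_+\times\R^n$, define a unit vector $F_\nu(r,x)$ in $\mathfrak h=L_2(\R_+\times\R^n,dt\,dv/t)$ by
$$
F_\nu(r,x)(t,v)=\nu^{-1/2}\chi\big(\nu^{-1}\log(t/r)\big)\,t^{-n/2}\zeta\big((x-v)/t\big).
$$
Since $r/t\le e^{-\nu}$ on the support,
\begin{equation}\label{eqSlow}
\|r^{j+|\gamma|}\partial_r^j\partial_x^\gamma F_\nu\|_{\mathfrak h}\le c_{j\gamma}/\nu\qquad(j+|\gamma|\ge1).
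\end{equation}
Regarding $\K$ as a subset of $\R^n$, let $\Phi_\nu:\HH\to\HH\otimes\mathfrak h$ be multiplication by $F_\nu(r,z)$. It is an isometry. If $A$ has kernel $K$, then
$$
A^{(\nu)}=\Phi_\nu^*(A\otimes1)\Phi_\nu
$$
has kernel $m_\nu K$, where $m_\nu=\langle F_\nu(r_1,z_1),F_\nu(r,z)\rangle$. This factor is a continuous compactly supported function of $r_1/r$ and $(z_1-z)/r$, so it is regular and has finite range. By~\eqref{eqSlow}, $m_\nu\to1$ uniformly on $R$-close pairs, for every $R$.

Finally, introduce the unitary operator $Ug(r,z)=J(z)^{1/2}g(r,h(z))$ on $\HH$.

\begin{lemma}\label{lAlg}
(a) $\|A\|_\ess=\sup_p\|a(p)\|$ for $A\in\A_0$. Hence the symbol identifies the quotient of $\A$ by the compact operators with a $C^*$-algebra $\Sy$ of continuous homogeneous operator functions on $T^*\K\setminus0$.

(b) If $A\in\A$ has symbol $a$, then $U^{-1}AU$ belongs to $\A$ and has symbol $a\circ\tau$.

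(c) If $\pi\in\Sy$ and $\pi^2=\pi$, then every $\pi(p)$ has finite rank.
\end{lemma}

\begin{proof}
(a) For $g\in C_0^\infty(S_z)$, the functions $r_j^{-d/2}g\circ c_j^{-1}$ tend weakly to zero. Testing $A$ on them gives $\|A_z\|\le\|A\|_\ess$.

Conversely, take $\varepsilon>0$. By the Schur test, $\|A-A^{(\nu)}\|<\varepsilon$ for some $\nu$. Write
$$
A^{(\nu)}=\int F^{t,v}AF^{t,v}\,\frac{dt\,dv}t,\qquad F^{t,v}(r,z)=F_\nu(r,z)(t,v).
$$
Any two points in the support of $F^{t,v}$ are $R_\nu$-close. By regularity, there is a $\delta>0$ such that the compression of $A$ to this support has norm at most $\sup_z\|A_z\|+\varepsilon$ whenever the support meets $\{r<\delta\}$. Since $\int|F^{t,v}|^2dt\,dv/t=1$, the Cauchy--Schwarz inequality bounds the compression of $A$ to $\{r<\delta\}$ by $\sup_z\|A_z\|+2\varepsilon$. This compression differs from $A$ by a Hilbert--Schmidt operator.

(b) For $A\in\A_0$, a change of variables shows that the kernel of $U^{-1}AU$ is regular and of finite range. Its model at $z$ is $U_z^{-1}A_{z'}U_z$, where
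$$
U_zg(r,w')=J(z')^{1/2}g(r,dh(z')w').
$$
The operator $U_z$ sends the frequency $\xi$ to $\xi'$.

(c) The kernel in~\eqref{eqSymb} tends to $e_z(r_1/r,0)$ as $r\to0$ and to zero as $r\to\infty$. So $a(z,\xi)$ is a compact perturbation of a Wiener--Hopf operator in the variable $\log r<0$, with the matrix symbol
$$
\tilde a(z,s)=\int_0^\infty e_z(\lambda,0)\lambda^{is}\,\frac{d\lambda}\lambda,\qquad s\in\R.
$$
Consequently, $a\mapsto\tilde a$ is multiplicative and $\|a(z,\xi)\|_\ess=\sup_s\|\tilde a(z,s)\|$. Both properties extend to $\Sy$ by continuity, and $\tilde a(z,\cdot)$ remains continuous and vanishes at infinity. A continuous family of idempotents on $\R$ that vanishes at infinity is zero. Thus $\pi(p)$ is a compact idempotent.
\end{proof}

\section{Reduction to a weighted shift}\label{secRed}

{\bf 1.} Give $\Upsilon$ a complete metric equal to $(dr^2+dz^2)/r^2$ for $r<1$, and a smooth positive density equal to $dr\,dz/r$ there. Let $W^N$, $N\in\Z$, be the corresponding Sobolev spaces of $\C^m$-valued functions. The definitions of the weights give continuous embeddings
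$$
\iota W^{l+2m}\subset X\subset\iota W^0.
$$
The geometry is bounded, so $\Lambda=1+\nabla^*\nabla$ is an isomorphism $W^{N+2}\to W^N$ for every $N$. Its models are
$$
\Lambda_z=1-(r\partial_r)^2-r^2\Delta_w,\qquad\Lambda(\xi)=1-(r\partial_r)^2+r^2|\xi|^2,
$$
and $\Lambda(\xi)^k:\E_\xi\to\E$ is an isomorphism with bounds independent of $\xi$.

Choose a bounded regularizer $\mathbf R$ such that
$$
\mathbf L_0\mathbf R=I-Q_1,\qquad\mathbf R\mathbf L_0=I-Q_2,
$$
where $Q_1$ and $Q_2$ have finite rank. By density, we may assume that the range of $Q_1$ consists of smooth data vanishing near $\K$. Define $T:X\to X$ by $Tg=-\mathbf B\mathbf R\{0,g\}$.

The function $u=\mathbf R\{0,g\}$ satisfies $Pu=0$ near $\K$. Elsewhere $Pu$ is smooth, with derivatives bounded by multiples of $\|g\|_X$. Cover $\Upsilon_i$ by balls of radius comparable to $\rho$, with bounded overlap. By~\eqref{eqNontang}, this can be done so that their images under $\omega_{is}$ lie in balls $V$ of comparable radius whose doubles are contained in $G$. The doubles have bounded overlap because $\omega_{is}$ is an embedding. Near $\K$, interior estimates give
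$$
\rho^{2|\gamma|}\sup_V|D^\gamma u|^2\le c_\gamma\rho^{-n}\|u\|^2_{L_2(2V)}.
$$
Multiply by $\rho^{d-2\beta}$ and sum, noting that $d-2\beta-n=2(b-l-2m)$. We obtain
\begin{equation}\label{eqSmooth}
T=\iota T',\qquad T':X\to W^N\ \text{ is bounded for every }N.
\end{equation}
By the choice of $k$, the operator
$$
\mathbf T=\Lambda^kT'\iota\Lambda^{-k}
$$
is bounded from $W^{-n}$ to $W^n$.

The part of $\Upsilon$ where $r<1$ consists of two copies of $\M$. Hence $\HH$ is a subspace of $W^0$. Define $A$ by writing the compression of $\mathbf T$ to $\HH$ as $UA$.

\begin{lemma}\label{lRed}
The operator $\mathbf L$ is Fredholm if and only if $I-UA$ is, and then $\ind\mathbf L=\ind\mathbf L_0+\ind(I-UA)$.
\end{lemma}

\begin{proof}
Up to $Q_1$, the operator $\mathbf L\mathbf R$ is triangular with diagonal entries $I$ and $I-T$. For bounded $S_1$ and $S_2$, the operators $I-S_1S_2$ and $I-S_2S_1$ are simultaneously Fredholm and have the same index. So we may replace $T$ by $\mathbf T$. By Rellich's theorem, $\mathbf T$ differs from its compression to $\HH$ by a compact operator.
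\end{proof}

{\bf 2.} A nonlinear substitution is not close in norm to its linearization, even on small supports~\cite[\S2]{Gur}. In the next lemma we avoid any such comparison. We identify the limit of the kernel by a weak convergence argument, and then show separately that the kernel may be cut off.

\begin{lemma}\label{lSymb}
The operator $A$ belongs to $\A$, and its symbol is
\begin{equation}\label{eqaC}
a(p)=\Lambda(\xi')^kC(p)\Lambda(\xi)^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
1) \emph{The kernel of $A$ is regular.} By Sobolev's embedding, the functionals $g\mapsto\rho(x)^{d/2}g(x)$ are bounded in $W^{-n}$ and depend on $x$ in a Lipschitz way in the complete metric. As $\mathbf T$ maps $W^{-n}$ to $W^n$, the kernel $K$ of $A$ is bounded and the functions $K(c_j\,\cdot,c_j\,\cdot)$ are locally equicontinuous. It is therefore enough to find their limit in the sense of distributions.

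Let $g\in C_0^\infty(S_z)$ and put
$$
g_j=r_j^{-d/2}g\circ c_j^{-1},\qquad f_j=\Lambda^{-k}g_j,\qquad u_j=\mathbf R\{0,\iota f_j\}.
$$
The rescaled functions
$$
r_j^{d/2}f_j\circ c_j,\qquad r_j^{d/2-\beta}u_j(r_jy,\ z_j+r_jw)
$$
are defined on domains exhausting $S_z$ and $\Omega_z$. They are uniformly bounded there in the norms of $W^{2k}$ and $H_b^{l+2m}$, respectively. Let $f_\infty$ and $u_\infty$ be weak limits along a subsequence. Under the rescaling, the operators tend to their frozen principal parts and the transformations tend to their differentials, locally with all derivatives. The contribution of $Q_1$ vanishes on every compact set for large $j$. Hence
$$
\Lambda_z^kf_\infty=g,\qquad\mathcal L_{0,z}u_\infty=\{0,\iota f_\infty\}.
$$
By the Fourier transform in $w$ and Condition~\ref{c3}, these equations determine $f_\infty$ and $u_\infty$. So the whole sequences converge. Inside $\Omega_z$, the second sequence converges with all derivatives, by interior estimates. It follows that $r_j^{d/2}(Ag_j)\circ c_j$ tends to
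$$
A_zg=-U_z^{-1}\Lambda_{z'}^k\iota^{-1}\mathcal B_zu_\infty,
$$
which depends only on $z$ and $g$. Thus $K$ is regular.

2) \emph{The operator $A$ almost commutes with $\Phi_\nu$.} Let $\bar h:\Upsilon\to\R^n$ be a smooth map equal to $h(z)$ for $r<1$. Consider the $\mathfrak h$-valued functions
$$
F=F_\nu(\rho(x),x)\ \text{ on }\bar G\setminus\K,\qquad F^h=F_\nu(\rho(x),\bar h(x))\ \text{ on }\Upsilon.
$$
By~\eqref{eqSlow}, their scaled derivatives $\rho^{|\gamma|}D^\gamma$, $|\gamma|\ge1$, are $O(1/\nu)$. By~\eqref{eqSlow} and Condition~\ref{c2}, the differences $F\circ\omega_{is}-F$ for fixed terms and $F\circ\omega_{is}-F^h$ for moving terms are $O(1/\nu)$ together with all scaled derivatives. They are therefore multipliers of norm $O(1/\nu)$ in the trace spaces.

For an operator $S$, write $S:F\rightsquigarrow F'$ if $\|(S\otimes1)F-F'S\|_\ess\to0$ as $\nu\to\infty$. Such relations can be composed. By Leibniz' formula,
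$$
\mathbf L_0,\ \iota,\ \Lambda:F\rightsquigarrow F,\qquad\Lambda:F^h\rightsquigarrow F^h,\qquad\mathbf B:F\rightsquigarrow F^h.
$$
Next,
$$
(\mathbf R\otimes1)F-F\mathbf R=(\mathbf R\otimes1)\big[F\mathbf L_0-(\mathbf L_0\otimes1)F\big]\mathbf R+(\mathbf R\otimes1)FQ_1-(Q_2\otimes1)F\mathbf R.
$$
The term with $Q_1$ has finite rank. The operator $(Q_2\otimes1)F$ is compact. Indeed, the functionals defining $Q_2$ are norm limits of functionals $u\mapsto\int u\psi\,dx$ with $\psi\in C_0^\infty(G)$, and $u\mapsto\int Fu\psi\,dx$ is Hilbert--Schmidt. Hence $\mathbf R:F\rightsquigarrow F$, and likewise $\Lambda^{-1}:F\rightsquigarrow F$.

It follows that $Z_\nu=(T'\otimes1)F-F^hT'$ tends to zero in the essential norm as an operator from $X$ to $W^0\otimes\mathfrak h$. In other words, its norm on a suitable subspace of finite codimension tends to zero. By~\eqref{eqSmooth}, the operators $Z_\nu:X\to W^{4k}\otimes\mathfrak h$ are uniformly bounded. The inequality $\|\cdot\|^2_{W^{2k}}\le c\|\cdot\|_{W^0}\|\cdot\|_{W^{4k}}$ now gives $T':F\rightsquigarrow F^h$ as an operator into $W^{2k}$. Therefore $\mathbf T:F\rightsquigarrow F^h$ on $W^0$.

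On $\HH$ we have $F=\Phi_\nu+O(1/\nu)$ and $F^h=(U\otimes1)\Phi_\nu U^{-1}$. Consequently,
$$
\|A^{(\nu)}-A\|_\ess\le\|(A\otimes1)\Phi_\nu-\Phi_\nu A\|_\ess\to0.
$$

3) By step~1, $A^{(\nu)}\in\A_0$, and so $A\in\A$ by step~2. The models of $A^{(\nu)}$ converge in norm by Lemma~\ref{lAlg}(a), and their kernels tend to $K_z$. Hence $a(z,\cdot)$ is the Fourier decomposition of the operator $A_z$ found in step~1.

Take there $g=\Lambda_z^k(f(r)\psi(w))$ with $f,\psi\in C_0^\infty$. Comparison with~\eqref{eqC} gives
$$
a(p)\Lambda(\xi)^kf=\Lambda(\xi')^kC(p)f
$$
for almost all $\xi$. Both sides are continuous in $\xi$ as distributions in $r$. For the right-hand side, this follows from the uniform bound in Condition~\ref{c3}, weak compactness, and uniqueness. So the equality holds for all $\xi\ne0$.
\end{proof}

Lemmas~\ref{lAlg}(a), \ref{lRed}, and~\ref{lSymb} extend the linearization principle of~\cite{Gur} to moving terms.

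\begin{corollary}
Let two problems have the same $\mathbf L_0$ and the same $h$. If their moving terms have the same principal coefficients on $\K$, and the corresponding transformations have the same differentials on $\K$, then the problems are simultaneously Fredholm and have the same index.
\end{corollary}

\section{Criterion for Fredholm solvability}\label{secFred}

In this section and the next, we identify $\E_\xi$ with $\E$ by means of $\Lambda(\xi)^k$. By~\eqref{eqaC}, this identifies $C$ with $a$.

Let $\Sy\rtimes\Z$ be the crossed product defined by a unitary $\mathsf u$ with $\mathsf u^{-1}s\mathsf u=s\circ\tau$, $s\in\Sy$. We adjoin a unit when speaking of invertibility. The following facts are standard~\cite{AL}.
\begin{itemize}
\item The circle acts on $\Sy\rtimes\Z$ by $\mathsf u^js\mapsto\lambda^j\mathsf u^js$, $|\lambda|=1$. The fixed algebra is $\Sy$, and averaging over the circle is a faithful conditional expectation onto $\Sy$.
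\item The representations on $\ell_2(\Z;\E)$ induced by the evaluations $s\mapsto s(p)$ have a faithful direct sum.
\end{itemize}
By Lemma~\ref{lAlg}, there is a $*$-homomorphism $\varrho$ from $\Sy\rtimes\Z$ to the Calkin algebra of $\HH$. It sends $\mathsf u^js$ to the class of $U^jS$, where $S\in\A$ has symbol $s$. In particular, it sends
$$
\mathsf x=\mathsf ua
$$
to the class of $UA$. Note that $\mathsf x^N=\mathsf u^NC_N$.

\begin{lemma}\label{lHyp}
The element $1-\mathsf x$ is invertible if and only if $C$ is hyperbolic. In this case the spectrum of $\mathsf x$ misses the unit circle, $\pi$ is the Riesz projection of $\mathsf x$ for the exterior of the unit disk, and $\pi\in\Sy$.
\end{lemma}

\begin{proof}
The circle action sends $\mathsf x$ to $\lambda\mathsf x$, so the spectrum of $\mathsf x$ is invariant under rotations. If $1-\mathsf x$ is invertible, the spectrum therefore misses the unit circle. Let $\pi$ and $\mathsf y$ be the functions of $\mathsf x$ given by $1$ and $1/\lambda$ outside the circle and by $0$ inside. They belong to $\Sy\rtimes\Z$, and for some $q<1$ they satisfy
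$$
\mathsf x\pi=\pi\mathsf x,\quad\mathsf x\mathsf y=\mathsf y\mathsf x=\pi,\quad\pi\mathsf y=\mathsf y,\quad\|\mathsf x^N(1-\pi)\|+\|\mathsf y^N\|\le cq^N.
$$
The circle action fixes $\pi$ and $s_N=\mathsf y^N\mathsf u^N$, so these elements lie in $\Sy$. Evaluating at $p$, we get $C(p)\pi(p)=\pi(\tau p)C(p)$, the estimate on $\ker\pi(p)$, and
$$
s_N(p)C_N(p)=\pi(p),\qquad C(p)\pi(p)s_1(p)=\pi(\tau p).
$$
The first identity gives the estimate on $\ran\pi(p)$, and the second gives surjectivity. Thus $C$ is hyperbolic.

Conversely, let $C$ be hyperbolic. In the representation induced from $p$, the equation $(1-\mathsf x)f=g$ reads $f_j-C(p_{j-1})f_{j-1}=g_j$, where $p_j=\tau^jp$. Its unique solution in $\ell_2$ is
$$
f_j=\sum_{N\ge0}C_N(p_{j-N})\big(1-\pi(p_{j-N})\big)g_{j-N}-\sum_{N\ge1}C_N(p_j)^{-1}\pi(p_{j+N})g_{j+N},
$$
where $C_0=I$ and the inverses are taken on the unstable spaces. The resulting bound is uniform in $p$. Hence $1-\mathsf x$ is invertible in a faithful representation, and so it is invertible. The remaining assertions follow from the first part of the proof and the uniqueness of $\pi$.
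\end{proof}

\begin{theorem}\label{thFred}
Let Conditions~\ref{c1}--\ref{c3} hold.

(a) If the model cocycle is hyperbolic, then $\mathbf L$ is Fredholm. Moreover, the projections $\pi(p)$ have finite rank and depend continuously on $p$.

(b) If the nonperiodic points of $h$ are dense in $\K$ and $\mathbf L$ is Fredholm, then the model cocycle is hyperbolic.
\end{theorem}

\begin{proof}
Part~(a) follows from Lemmas~\ref{lHyp}, \ref{lRed}, and~\ref{lAlg}(c).

For~(b), it suffices to show that $\varrho$ is injective, since an injective $*$-homomorphism preserves the nonzero spectrum. We follow the argument of~\cite{AL}. Let $\mathsf s=\sum_{|j|\le N}\mathsf u^js_j$ with $s_j\in\Sy$, and let $z$ be nonperiodic. Choose $\psi\in C(\K)$ such that $0\le\psi\le1$, $\psi(z)=1$, and $\psi\cdot(\psi\circ h^j)=0$ for $0<|j|\le N$. By Lemma~\ref{lAlg}(a), multiplication by $\psi$ commutes with $\A$ modulo compact operators. Hence $\psi\varrho(\mathsf s)\psi=\varrho(\psi^2s_0)$ and
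$$
\|\varrho(\mathsf s)\|\ge\sup_\xi\|s_0(z,\xi)\|.
$$
Such points $z$ are dense, so $\|\varrho(\mathsf s)\|\ge\|s_0\|$. By continuity, the conditional expectation vanishes on $\ker\varrho$. As it is faithful, $\ker\varrho=0$.
\end{proof}

\section{Index formula}\label{secInd}

{\bf 1.} Let $S^*\K=(T^*\K\setminus0)/\R_+$, and form the mapping torus
$$
\Sigma=S^*\K\times[0,1]\big/\,(p,1)\sim(\tau p,0).
$$
Orient it by $dt\wedge\theta\wedge(d\theta)^{d-1}$, where $t\in[0,1]$ and $\theta=\xi\,dz$ is the canonical form. A vector bundle $E$ on $S^*\K$ with isomorphisms $\sigma(p):E_p\to E_{\tau p}$ defines a bundle $E_\sigma$ on $\Sigma$ by the gluing
$$
(p,1,v)\sim(\tau p,0,\sigma(p)v).
$$
The pullback of the tangent bundle, glued by $d(h^{-1})$, is again denoted by $T\K$.

Suppose that $C$ is hyperbolic. By Theorem~\ref{thFred}(a) and~\eqref{eqHom}, the unstable spaces form a vector bundle of finite rank on $S^*\K$. Gluing it by $C(p)$, we obtain a bundle $\mathcal E^u$ on $\Sigma$.

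For a continuous matrix function $\sigma$ on $S^*\K$, let $\Op(\sigma)$ denote an operator with principal symbol $\sigma$ in the norm closure of the classical pseudodifferential operators of order zero. Let $U_\K$ be the unitary operator $g\mapsto J^{1/2}g\circ h$ on $L_2(\K)$.

The next lemma and the method of its proof are due to Savin and Sternin~\cite[\S\S5--6]{SS}. We include the argument to fix the conventions.

\begin{lemma}\label{lTwo}
Let $e$ be a continuous idempotent matrix function on $S^*\K$, and let $E=\ran e$. Let $\sigma=(e\circ\tau)\sigma e$ be continuous and map $E_p$ isomorphically onto $E_{\tau p}$. Then
$$
\ind\big(I-\Op(e)+U_\K\Op(\sigma)\big)=\int_\Sigma\ch(E_\sigma)\Td(T\K\otimes\C).
$$
\end{lemma}

\begin{proof}
The operator has the regularizer $I-\Op(e)+\Op(\sigma^{-1})U_\K^{-1}$. Both sides of the formula are invariant under homotopies and under bordering $e$ and $\sigma$ by zeros.

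Embed $E_\sigma$ in a trivial bundle over $\Sigma$. This gives orthogonal projections $e_t$ with $e_1=e_0\circ\tau$ and isomorphisms $\sigma_t:E\to\ran e_t$. Any two embeddings of $E$ in a large trivial bundle are homotopic. So we may assume that everything is smooth and that $e_0=\sigma_0=e$, $\sigma_1=\sigma$.

Choose a smooth path of self-adjoint first-order operators $D_t$ whose principal symbols are positive multiples of $2e_t-1$, with $D_1=U_\K^{-1}D_0U_\K$. Their nonnegative spectral projections satisfy $P_t\equiv\Op(e_t)$. The index of $P_t\Op(\sigma_t):\ran P_0\to\ran P_t$ is zero at $t=0$, and its jumps count the eigenvalues of $D_t$ that cross zero. At $t=1$ it is the index we seek, because $U_\K$ maps $\ran P_1$ onto $\ran P_0$. That index is therefore minus the spectral flow of $D_t$.

By~\cite[\S7]{APS}, the spectral flow is, up to sign, the index of $\partial_t+D_t$ on the mapping torus of $h$. The symbol class of this operator is the image of $E_\sigma$ under the coboundary map in $K$-theory from the vertical cosphere bundle $\Sigma$ to the vertical cotangent bundle. The Atiyah--Singer theorem~\cite{AS} now gives the formula up to a sign that depends only on $d$.

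To find the sign, take $h=\mathrm{id}$ and $e=1$. With the connection form $t\sigma^{-1}d\sigma$, the integral equals
$$
-\sum_{j\ge1}\frac{(j-1)!}{(2\pi i)^j(2j-1)!}\int_{S^*\K}\tr(\sigma^{-1}d\sigma)^{2j-1}\Td(T\K\otimes\C).
$$
This is the classical expression for $\ind\Op(\sigma)$; cf.~\cite[\S19.3]{Hor}.
\end{proof}

{\bf 2.} We now pass from $\HH$ to $L_2(\K)$. Let $v=(v_1,\dots,v_N)$ be a row of functions in $C_0^\infty(\R_+;\C^{2m})$ that are orthonormal in $\E$. Put $|D|=(-\Delta_\K)^{1/2}$ and define
$$
\mathcal V:L_2(\K;\C^N)\to\HH,\qquad(\mathcal Vg)(r,\cdot)=v(r|D|)g.
$$
Let $\mathsf v(p):\C^N\to\E$ be the isometry given by the row $v(r|\xi|)$.

\begin{lemma}\label{lV}
We have $\mathcal V^*\mathcal V\equiv I$. The operator $\mathcal V\mathcal V^*$ belongs to $\A$ and has symbol $\mathsf v\mathsf v^*$. If $S\in\A$ has symbol $s$, then
$$
\mathcal V^*S\mathcal V\equiv\Op(\mathsf v^*s\mathsf v),\qquad\mathcal V^*US\mathcal V\equiv U_\K\Op\big((\mathsf v\circ\tau)^*s\mathsf v\big).
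$$
\end{lemma}

\begin{proof}
The first assertion holds because $\int_0^1v(r\lambda)^*v(r\lambda)\,dr/r=I$ for large $\lambda$.

We use the semiclassical functional calculus~\cite[Ch.~14]{Zw}. For $\psi\in C_0^\infty(\R_+)$, the operator $\psi(r|D|)$ is a semiclassical pseudodifferential operator of order $-\infty$, with parameter $r$ and principal symbol $\psi(|\eta|)$. The block of $\mathcal V\mathcal V^*$ at $(r,r_1)$ is $v(r|D|)v(r_1|D|)^*$. This is such a function of $r|D|$, and its dependence on $r_1/r$ is smooth and compactly supported. So the kernel of $\mathcal V\mathcal V^*$ is regular and decreases rapidly in $\dist(z,z_1)/r$. By the Schur test, its cutoffs by $m_\nu$ converge in norm. This proves the second assertion.

The third assertion is the case $h=\mathrm{id}$ of the fourth. In the fourth, Lemma~\ref{lAlg}(a), a partition of unity, and approximation allow us to assume that $S$ has, in one chart, the kernel $\kappa_z(r_1/r,(z_1-z)/r)$ with $\kappa\in C_0^\infty$. Its block at $(r,r_1)$ is then semiclassical with symbol $e_z(r_1/r,\eta)$. The operator $U_\K^{-1}v(r|D|)U_\K$ has principal symbol $v(|\eta'|)$, where $\tau(z,\eta)=(z',\eta')$. Composing and integrating in $r_1$, we get
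\begin{gather*}
U_\K^{-1}\mathcal V^*US\mathcal V=\int_0^1\big(\phi(z,rD_z)+Z_r\big)\frac{dr}r,\\
\phi(z,\eta)=\int_0^\infty v(|\eta'|)^*e_z(\lambda,\eta)v(\lambda|\eta|)\frac{d\lambda}\lambda.
\end{gather*}
The remainders $Z_r$ are compact and have norm $O(r)$, so their integral is compact. The smooth symbol $\phi$ is supported in an annulus in $\eta$. Hence the first term integrates to a classical operator of order zero, with principal symbol
$$
\int_0^\infty\phi(z,r\xi)\frac{dr}r=\mathsf v(\tau p)^*s(p)\mathsf v(p).\qedhere
$$
\end{proof}

\begin{theorem}\label{thInd}
Let Conditions~\ref{c1}--\ref{c3} hold, and let the model cocycle be hyperbolic. Then
\begin{equation}\label{eqInd}
\ind\mathbf L=\ind\mathbf L_0+\int_\Sigma\ch(\mathcal E^u)\Td(T\K\otimes\C).
\end{equation}
In particular, if the nonperiodic points of $h$ are dense, then~\eqref{eqInd} holds whenever $\mathbf L$ is Fredholm.
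\end{theorem}

\begin{proof}
Through $\varrho$, each invertible element of the unitized crossed product has an index, and this index is locally constant. By Lemma~\ref{lRed}, we must compute it for $1-\mathsf x$.

1) By Lemma~\ref{lHyp}, the elements $(1-\pi)(1-t\mathsf x)+\pi(t-\mathsf x)$ are invertible for $0\le t\le1$. They join $1-\mathsf x$ to $1-\pi-\mathsf x\pi$. Rotating the sign of the last term, we arrive at $1-\pi+\mathsf x\pi$.

2) Take an orthonormal basis of $\E$ consisting of $C_0^\infty$-functions, and let $v$ be the row of its first $N$ elements. By Lemma~\ref{lV}, $\Pi=\mathsf v\mathsf v^*$ is a projection in $\Sy$. For $|\xi|=1$, the operators $\pi(p)$ form a compact set of compact operators. Hence $\Pi\pi\Pi\to\pi$ in norm as $N\to\infty$.

For large $N$, let $\pi_N\in\Sy$ be the Riesz projection of $\Pi\pi\Pi$ for the part of its spectrum near $1$. Then $\pi_N=\Pi\pi_N\Pi$ and $\pi_N\to\pi$. For large $N$, therefore, $1-\pi_N+\pi_N\mathsf x\pi_N$ is invertible and has the same index as $1-\mathsf x$. Put
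$$
e=\mathsf v^*\pi_N\mathsf v,\qquad\sigma=(\mathsf v\circ\tau)^*(\pi_N\circ\tau)\,C\,\pi_N\mathsf v.
$$
The map $\mathsf v^*\pi_N$ identifies $\ran\pi$ with $E=\ran e$. Under this identification, $\sigma$ tends uniformly to the restriction of $C$. So, for large $N$, the pair $(e,\sigma)$ satisfies the assumptions of Lemma~\ref{lTwo}, and $E_\sigma\cong\mathcal E^u$.

3) Let $Y$ be an operator whose Calkin class is $\varrho(\pi_N\mathsf x\pi_N-\pi_N)$. Then $Y\equiv\mathcal V\mathcal V^*Y\mathcal V\mathcal V^*$, and Lemma~\ref{lV} gives
$$
\ind(I+Y)=\ind(I+\mathcal V^*Y\mathcal V)=\ind\big(I-\Op(e)+U_\K\Op(\sigma)\big).
$$
Lemma~\ref{lTwo} now yields~\eqref{eqInd}. The last assertion follows from Theorem~\ref{thFred}(b).
\end{proof}

\begin{corollary}\label{cCircle}
Let $n=3$, let $\K$ be a circle, and let $h$ preserve orientation. If $C$ is hyperbolic, then
$$
\ind\mathbf L=\ind\mathbf L_0+w_--w_+.
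$$
Here $w_\pm$ is the winding number in $z$ of the determinant of $C$ on the unstable bundle over $\{\pm\xi>0\}$, computed in any trivialization.
\end{corollary}

\section{Explicit criterion for second-order equations}\label{secSecond}

{\bf 1.} Let $\partial G=\bar\Upsilon_1\cup\bar\Upsilon_2$ and $\K=\partial\Upsilon_1=\partial\Upsilon_2$. Let $P$ be of second order, with a real positive definite principal symbol. Consider the problem
\begin{equation}\label{eqSecond}
Pu=f_0\ \text{ in }G,\qquad u-a_i\cdot(u\circ\omega_i)=g_i\ \text{ on }\Upsilon_i,\quad i=1,2,
\end{equation}
where the $a_i$ are smooth and the $\omega_i$ satisfy Condition~\ref{c2} with $\omega_i|_\K=h$.

All lengths and angles, as well as $J$, are measured in the metric dual to the principal symbol. Let $\alpha(z)$ be the dihedral angle of $G$ at $z\in\K$. The operator $\mathbf L_0$ is that of the Dirichlet problem. It is well known~\cite{MP,NP} that Condition~\ref{c3} holds for it exactly when
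\begin{equation}\label{eqRange}
|\beta|<\pi/\alpha(z)\quad\text{for all }z\in\K,
\end{equation}
and that $\ind\mathbf L_0=0$ in this range.

For $z\in\K$, apply $d\omega_i(z)$ to the unit vector tangent to $\Upsilon_i$ and normal to $\K$ that points into $\Upsilon_i$. Project the result onto the normal plane of $\K$ at $h(z)$. Let $\chi_i(z)$ be the length of the projection, and let $\theta_{ij}(z)$ be the angle, inside $G$, that it makes with $\Upsilon_j$. Define a $2\times2$ matrix $M(z)$ by
\begin{equation}\label{eqM}
M_{ij}(z)=\frac{|a_i(z)|\,\chi_i(z)^\beta}{J(z)^{1/2}}\cdot\frac{\sin\beta(\alpha-\theta_{ij}(z))}{\sin\beta\alpha},\qquad\alpha=\alpha(h(z)).
\end{equation}
For $\beta=0$, the last quotient means $1-\theta_{ij}/\alpha$. Put
$$
\varkappa=\lim_{N\to\infty}\frac1N\log\max_{z\in\K}\big\|M(z)M(hz)\cdots M(h^{N-1}z)\big\|\in[-\infty,\infty).
$$

\begin{theorem}\label{thSecond}
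Let~\eqref{eqRange} hold, and let the nonperiodic points of $h$ be dense. Suppose that either $a_1,a_2\ge0$ on $\K$, or $a_2=0$ and $a_1$ is complex-valued. Then problem~\eqref{eqSecond} is Fredholm if and only if $\varkappa<0$, and in that case its index is zero. If $a_2=0$, then
\begin{equation}\label{eqErg}
\varkappa=\max_\mu\int_\K\log M_{11}\,d\mu,
\end{equation}
where $\mu$ runs over the $h$-invariant probability measures.
\end{theorem}

\begin{proof}
Choose the coordinates near $\K$ so that, at the points of $\K$, the $y$-planes are normal to $\K$ and $\partial_r$ has unit length on both sides.

1) \emph{Domination.} Let $p=(h(z),\xi)$ and $f\in C_0^\infty(\R_+;\C^2)$. The function $u$ in~\eqref{eqC} solves $\Delta_yu=|\xi|^2u$ in an angle of opening $\alpha$, with boundary values $r^\beta f_j$. Thus $|u|$ is subharmonic. Also $|u|\le cr^\beta$, by Sobolev's embedding on annuli. In view of~\eqref{eqRange}, the Phragm\'en--Lindel\"of principle gives $|u|\le u^*$, where $u^*$ is the Poisson integral of the data $r^\beta|f_j|$.

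On an interior ray, $r^{-\beta}u^*$ is a sum of multiplicative convolutions of $|f_1|$ and $|f_2|$ with positive kernels. To find the integrals of these kernels, note that the Poisson integral of $r^\beta$ on one side and $0$ on the other is $r^\beta\sin\beta(\alpha-\varphi)/\sin\beta\alpha$, where $\varphi$ is the angle from the first side. Consequently,
\begin{equation}\label{eqDom}
|(C(p)f)_i|\le\sum_jk_{ij}*|f_j|,\qquad k_{ij}\ge0,\qquad\int_0^\infty k_{ij}\frac{dr}r=M_{ij}(z).
\end{equation}
In particular, $C(p)$ extends to $\E$. The bound $|u|\le u^*$ and interior estimates show that the operators $C(p):\E\to\E_{\xi'}$ are uniformly bounded.

As $\xi\to0$, the function $u$ tends to the Poisson integral of $r^\beta f$. Indeed, every limit point is harmonic, has these boundary values, and is bounded by $u^*$. By dominated convergence, $C(p)$ then tends strongly in $\E$ to the convolution with the matrix $(k_{ij})$, multiplied by a scalar of modulus one. Here we use the assumption on $a_1$ and $a_2$.

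2) \emph{Sufficiency.} Let $p$ lie over $h^N(z)$. By~\eqref{eqDom}, the norm of $C_N(p)$ in $\E$ is at most $\|M(z)\cdots M(h^{N-1}z)\|$. If $\varkappa<0$, this decays exponentially, uniformly in $p$. Using the bound $\E\to\E_{\xi'}$ for the last factor, we get the same decay in the spaces $\E_\xi$. So $C$ is hyperbolic with $\pi=0$. By Theorems~\ref{thFred} and~\ref{thInd}, the problem is Fredholm with index zero.

3) \emph{Necessity.} Let the problem be Fredholm. By Theorem~\ref{thFred}, $C$ is hyperbolic and $\pi(p)$ has finite rank. Fix $N$, a point $p=(h^Nz,\xi)$, and $f\in C_0^\infty$. As $\lambda\to\infty$, the functions $\delta_\lambda f$ tend weakly to zero in $\E_\xi$, and their norms tend to $\|f\|_{\E_0}$. Hence $\pi(p)\delta_\lambda f\to0$, and~\eqref{eqHom} gives
$$
\limsup_{\lambda\to\infty}\|C_N(h^Nz,\xi/\lambda)f\|_\E\le cq^N\|f\|_{\E_0}.
$$
By step~1, the left-hand side is the norm of the convolution of $f$ with an integrable matrix kernel whose integral is $M(z)\cdots M(h^{N-1}z)$. Take $f(r)=\psi(\varepsilon\log r)$ with $\psi\in C_0^\infty(\R;\C^2)$, and let $\varepsilon\to0$. We obtain $\|M(z)\cdots M(h^{N-1}z)\|\le cq^N$, so $\varkappa<0$.

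4) If $a_2=0$, the second row of $M$ vanishes and $M_{12}\le cM_{11}$. Thus $\varkappa$ is the limit of the maxima of the Birkhoff averages of the upper semicontinuous function $\log M_{11}$. Formula~\eqref{eqErg} is the standard expression for this limit~\cite{Jen}.
\end{proof}

\begin{remark}
Even the condition $u=u\circ\omega_1$ on $\Upsilon_1$, $u=0$ on $\Upsilon_2$ may fail to give a Fredholm problem for every weight in~\eqref{eqRange}. The quotient of sines in~\eqref{eqM} is at least $1-\theta_{ij}/\alpha$. So, under the assumptions of the theorem, this happens as soon as $h$ has a fixed point at which $\chi_1=1$ and $J\le(1-\theta_{11}/\alpha)^2$.
\end{remark}

\section{Example of a nonlocal problem with arbitrary index}\label{secEx}

{\bf 1.} Let $G$ be the unit ball in $\R^3$ and $P=-\Delta$. Let $\Upsilon_1$ and $\Upsilon_2$ be the upper and lower hemispheres, and let $z$ be the longitude on the equator $\K$. Fix $\vartheta$ with $\vartheta/\pi$ irrational. For $c\in\R$, define $\omega^c$ on $\bar\Upsilon_1$ as follows: rotate the point $x$ about the vertical axis through the angle $\vartheta+cx_3$, and then apply the stereographic projection $x\mapsto(x_1,x_2,0)/(1+x_3)$.

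The map $\omega^c$ sends $\Upsilon_1$ onto the equatorial disk and satisfies Condition~\ref{c2} with $h(z)=z+\vartheta$. Here $\alpha=\pi$, $\theta_{11}=\pi/2$, and $\chi_1=J=1$. The only invariant probability measure is $dz/2\pi$. Take $\omega_1=\omega^c$, $a_2=0$, and $|\beta|<1$. By Theorem~\ref{thSecond}, problem~\eqref{eqSecond} is Fredholm if and only if
$$
\frac1{2\pi}\int_0^{2\pi}\log|a_1(z)|\,dz<\log\Big(2\cos\frac{\pi\beta}2\Big).
$$

{\bf 2.} With several nonlocal terms, the unstable bundle need not vanish.

\begin{theorem}
Let $\beta=0$. There are finitely many numbers $\lambda_j\in\C$ and $c_j\in\R$ with the following property. If $\nu\in\Z$ and $a\in C^\infty(\bar\Upsilon_1)$ equals $e^{i\nu z}$ on $\K$, then the problem
$$
-\Delta u=f_0,\qquad\Big(u-a\sum_j\lambda_j\,u\circ\omega^{c_j}\Big)\Big|_{\Upsilon_1}=g_1,\qquad u|_{\Upsilon_2}=g_2
$$
is Fredholm and has index $-\nu$.
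\end{theorem}

\begin{proof}
Let $u$ solve $\Delta_yu=u$ in a half-plane, with data $f_1$ and $f_2$ on the two boundary rays. Let $\mathcal Pf$ be the vector whose first component is the restriction of $u$ to the bisector and whose second component is zero. By~\eqref{eqC},
$$
C(z,\pm1)=e^{i\nu(z-\vartheta)}\psi(\pm r)\mathcal P,\qquad\psi(s)=\sum_j\lambda_je^{ic_js}.
$$

Choose $\psi_0\in C_0^\infty(\R)$ that is positive on $(1,2)$ and zero elsewhere. The operator $\psi_0(r)\mathcal P$ is compact on $\E_1$. Its nonzero eigenvalues, with multiplicities, are those of the integral operator on $C[1,2]$ with kernel $\mathcal P(r,r_1)\psi_0(r_1)$. Here $\mathcal P(r,r_1)>0$ is the Poisson kernel of $\Delta-1$. By the Krein--Rutman theorem~\cite{KR}, there is a simple positive eigenvalue that exceeds all the others in modulus. Rescale $\psi_0$ so that this eigenvalue is greater than $1$ and the others lie in the open unit disk. Note that $\psi_0(-r)\mathcal P=0$.

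Interior estimates show that $r\mathcal P$ is bounded on $\E_1$. Hence $c\mapsto e^{icr}\mathcal P$ is norm continuous, and its norm is $O((1+|c|)^{2k})$. Write $\psi_0(s)=\int\hat\psi_0(c)e^{ics}\,dc$, where $\hat\psi_0$ decreases rapidly. For a suitable Riemann sum $\psi$ of this integral, the operators $\psi(\pm r)\mathcal P$ are as close to $\psi_0(\pm r)\mathcal P$ as we wish.

Then $\psi(r)\mathcal P$ has one simple eigenvalue outside the closed unit disk. The rest of its spectrum, and the whole spectrum of $\psi(-r)\mathcal P$, lie in the open disk. The scalar factor in $C$ has modulus one, so $C$ is hyperbolic. Its unstable bundle has rank one for $\xi>0$ and rank zero for $\xi<0$, and $w_+=\nu$. Corollary~\ref{cCircle} gives $\ind\mathbf L=-\nu$.
\end{proof}

\end{document}
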